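# The general periodic solution to an autonomous discrete KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakazono found that a variation of Hirota's discrete KdV equation with a parameter $\epsilon$ has solutions of period $(k,1)$ described by Painlevé-type ordinary difference equations. We treat every period $(a,b)$ with $ab\neq0$, and for $|\epsilon|\ne1$ we solve the resulting equations. The solution is a ratio of entire functions given by explicit series over partitions. We prove that this formula represents the periodic solution for almost all complex initial values, and we express its parameters through the initial values by Fredholm determinants. We also determine the minimal order of the Painlevé-type equation when $\epsilon$ is not a root of unity.

## 1. Introduction

The subject of this paper is the partial difference equation

$$\epsilon\,u_{l+1,m+1}-u_{l,m}=\frac{\epsilon}{u_{l,m+1}}-\frac1{u_{l+1,m}},\tag{1.1}$$

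where $(l,m)\in\mathbb Z^2$ and $u_{l,m},\epsilon\in\mathbb C^*$, under the periodic condition

$$u_{l+a,m+b}=u_{l,m}\qquad(ab\neq0).\tag{1.2}$$

For $\epsilon=1$, Equation (1.1) is Hirota's discrete KdV equation [8]. Nakazono [15, Theorem 2.3] showed that for $b=1$ it has periodic solutions expressed through solutions of $q$-Painlevé equations and of their higher-order versions due to Okubo [18]. That theorem reduces one nonlinear equation to another, and leaves the latter unsolved.

We first extend the reduction to all periods (Theorem 2.1), which is elementary. Our principal results are an explicit solution of the reduced equations (Theorem 2.3) and a proof that it accounts for almost every periodic solution (Theorem 2.4). Theorem 2.7 adds that the order of the reduced equations is optimal.

### 1.1. Related work

For $\epsilon=1$, the periodic reductions are autonomous maps with many first integrals. Hone and Kouloukas [9] studied their Liouville integrability, and Dzhamay, Stokes and Willox [6] constructed spaces of initial conditions for the periods $(k,1)$. Lax pairs for periodic reductions of non-autonomous lattice equations were derived in [19]; the Lax pair in §4.2 is of that kind. Nakazono's later paper [16] gives Painlevé and Garnier solutions of five autonomous equations, including the case $\epsilon=1$ of Equation (1.1).

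General solutions of $q$-Painlevé equations have been written as Fourier series of Nekrasov functions [10], and a formula of this kind was proposed for deautonomized cluster integrable systems in [2]. Our series has a different form, with no Fourier summation. For the first $q$-Painlevé equation, Joshi and Lobb [11] studied the behaviour of solutions in the space of initial values. We know of no earlier series proved to represent almost every solution of the equations considered here.

Several of our tools are borrowed. The finite determinants in §3 are of the Casorati–Christoffel type used for the discrete KdV and Volterra equations [12, 21]. Reverse plane partitions were connected with the discrete Toda equation by Kamioka [13]. Block Toeplitz determinants were related to isomonodromic $\tau$-functions in [4]. The transformations in §5 are those of the dressing chain [1, 17].

### 1.2. Notation and Terminology

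- The substitution $u_{l,m}\to1/u_{-l,m}$ preserves Equation (1.1), so we assume $a,b\ge1$. The substitution $u_{l,m}\to u_{-l,-m}$ replaces $\epsilon$ by $1/\epsilon$, so the case $|\epsilon|>1$ reduces to $|\epsilon|<1$.
- We put $N=a+b$, $g=\lfloor (N-1)/2\rfloor$, $q=\epsilon^2$ and $\kappa=\epsilon^b$. The *height* of $(l,m)$ is $\operatorname{ht}(l,m)=am-bl$.
- The *initial values* of a periodic solution are
$$(u_{0,0},\dots,u_{a,0},u_{a,1},\dots,u_{a,b-1})\in(\mathbb C^*)^N.\tag{1.3}$$
They lie on a periodic staircase. Moving one of its corners by Equation (1.1) is a birational change of variables. Hence all initial values outside countably many hypersurfaces define a solution on $\mathbb Z^2$.
- We put
$$Z_{l,m}=\epsilon^m/u_{l,m},\qquad U_{l,m}=\epsilon^mu_{l,m},\qquad h_{l,m}=Z_{l,m}-U_{l+1,m}.$$
Equation (1.1) then reads
$$h_{l,m+1}=Z_{l+1,m}-U_{l,m}.\tag{1.4}$$
- A partition $\lambda$ is identified with its boxes $(j,k)$, $1\le k\le\lambda_j$, whose hook lengths are $\operatorname{hk}(j,k)$. We write $\operatorname{RPP}(\lambda)$ for the set of maps $\pi:\lambda\to\mathbb Z_{\ge0}$ that increase weakly along rows and columns.
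- The notation $A\asymp B$ means that $|A/B|$ is bounded above and below by positive constants.

### 1.3. Outline of the paper

The results are stated in §2, together with the short proofs. The properties of the series are established in §3, its generality in §4, and the optimality of the order in §5. Remaining problems are listed in §6. Appendix A works out two second-order cases.

## 2. Main results

### 2.1. Painlevé-type equations for all periods

**Theorem 2.1.** *Let $u_{l,m}$ satisfy Equations (1.1) and (1.2).*

*(i) There is a constant $\gamma$ such that*

$$\prod_{i=0}^{a-1}\left(\frac1{u_{l+i,m}}-u_{l+i+1,m}\right)\prod_{j=0}^{b-1}\frac1{u_{l+a,m+j}}=\gamma\,\epsilon^{bl-am}.\tag{2.1}$$

*(ii) Let $\gcd(a,b)=1$, and write $u_{l,m}=x_{bl-am}$. Then, for some constant $c$,*

$$\prod_{j=0}^{a-1}(1-x_{n+j}x_{n+j+b})=c\,\epsilon^n\prod_{j=0}^{N-1}x_{n+j}.\tag{2.2}$$

*Conversely, every $\mathbb C^*$-valued solution of Equation (2.2) with $c\ne0$ gives a periodic solution of Equation (1.1).*

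*Proof.* Give the weight $h_{l,m}$ to the edge from $(l,m)$ to $(l+1,m)$, and the weight $Z_{l,m}$ to the edge from $(l,m)$ to $(l,m+1)$. Equation (1.4) gives

$$h_{l,m}Z_{l+1,m}=Z_{l,m}Z_{l+1,m}-q^m=Z_{l,m}h_{l,m+1}.$$

Hence the product $\theta_{l,m}$ of the weights along a monotone path from $(l,m)$ to $(l+a,m+b)$ is independent of the path. Translation by $(a,b)$ multiplies each weight by $\kappa$. Moving the first edge of a path to its end therefore gives

$$\theta_{l,m}=\kappa^{l+m}\theta,\qquad\theta:=\theta_{0,0}.\tag{2.3}$$

This is (i), with $\gamma=\epsilon^{-b(b-1)/2}\theta$.

In case (ii), Equation (1.1) is equivalent to

$$(1-x_{n+a}x_{n+N})\,x_n=\epsilon\,(1-x_nx_{n+b})\,x_{n+N}.$$

This relation implies that $\prod_{j<a}(1-x_{n+j}x_{n+j+b})/\prod_{j<N}x_{n+j}$ is multiplied by $\epsilon$ under $n\to n+1$. Conversely, it is the quotient of two consecutive instances of Equation (2.2). ∎

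By Equation (2.1), the periodic reduction is a non-autonomous system of order $N-1$. For even $N$, it has the symmetry $u_{l,m}\to t^{(-1)^{l+m}}u_{l,m}$, which fixes $\gamma$, and the invariants of this symmetry obey a system of order $N-2$. The order is thus $2g$ in both cases. The case $b=1$ is that of [15], in different variables.

### 2.2. An explicit solution to Equation (1.1)

Let $|\epsilon|<1$. Take a sequence $\xi_n\in\mathbb C^*$ $(n\in\mathbb Z)$ such that $y_n=\xi_{n-1}\xi_n$ satisfies

$$|y_n|\le C\varrho^{-n}\quad(n\in\mathbb Z)\qquad\text{for some }C>0\text{ and }|q|<\varrho<1.\tag{2.4}$$

Summing over all partitions $\lambda$, define

$$T_n(s)=\sum_\lambda Y_\lambda(n)\prod_{(j,k)\in\lambda}\frac{s\,q^{j-1}}{1-q^{\operatorname{hk}(j,k)}},\qquad
Y_\lambda(n)=\sum_{\pi\in\operatorname{RPP}(\lambda)}\ \prod_{(j,k)\in\lambda}y_{n+1+j-2k-\pi(j,k)}.\tag{2.5}$$

**Lemma 2.2.** *Each $T_n$ is an entire function, and $T_n(s)=1+O(|s|\varrho^{-n})$ as $|s|\varrho^{-n}\to0$. Moreover,*

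$$T_n(s)T_{n-1}(qs)-T_n(qs)T_{n-1}(s)=s\,y_n\,T_{n+1}(qs)T_{n-2}(s).\tag{2.6}$$

The proof is given in §3.

**Theorem 2.3.** *The following hold.*

*(i) Under the condition (2.4), the function*

$$u_{l,m}=\epsilon^m\xi_n\,\frac{T_{n-1}(q^m)\,T_{n+1}(q^{m+1})}{T_n(q^m)\,T_n(q^{m+1})},\qquad n=l+m,\tag{2.7}$$

*solves Equation (1.1) wherever the values of $T$ involved are nonzero.*

*(ii) Choose $\xi_0,\dots,\xi_{N-1}\in\mathbb C^*$ arbitrarily and put*

$$\xi_{n+N}=\kappa^{-1}\xi_n.\tag{2.8}$$

*Then the condition (2.4) holds, and the solution (2.7) has period $(a,b)$.*

*Proof.* Write $s=q^m$, $T_n=T_n(s)$ and $\hat T_n=T_n(qs)$. Then

$$Z_{l,m}=\frac{T_n\hat T_n}{\xi_nT_{n-1}\hat T_{n+1}},\qquad U_{l,m}=\frac{s}{Z_{l,m}}.$$

Equation (2.6), with $n+1$ in place of $n$, gives

$$Z_{l,m}-U_{l+1,m}=\frac{T_n^2}{\xi_nT_{n-1}T_{n+1}},\qquad Z_{l+1,m}-U_{l,m}=\frac{\hat T_{n+1}^2}{\xi_{n+1}\hat T_n\hat T_{n+2}}.\tag{2.9}$$

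The second right-hand side is the first with $m$ replaced by $m+1$. Hence Equation (1.4) holds, as an identity of meromorphic functions of $s$.

In case (ii), we have $y_{n+N}=q^{-b}y_n$, so we may take $\varrho=|q|^{b/N}$. The definition (2.5) gives $T_{n+N}(q^bs)=T_n(s)$, and the periodicity follows. ∎

### 2.3. Generality of the solution

The next theorem is global: the initial values are not required to be small, real or positive.

**Theorem 2.4.** *Let $|\epsilon|<1$ and $a,b\ge1$.*

*(i) A solution of Equations (1.1) and (1.2) tends to $0$ as $\operatorname{ht}(l,m)\to+\infty$ if and only if it is given on all of $\mathbb Z^2$ by Equations (2.7) and (2.8). In that case, $\xi_n=\lim_{m\to\infty}\epsilon^{-m}u_{n-m,m}$.*

*(ii) There is a closed set $\Sigma\subset(\mathbb C^*)^N$ of Lebesgue measure zero such that every periodic solution with initial values outside $\Sigma$ has the properties in (i). Its parameters are*

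$$\xi_r=\nu\,\mu^{-2r-1}\,\frac{D_rD_{r+2}}{D_{r+1}^2}.\tag{2.10}$$

*Here $\mu^{2N}=\kappa$, $\nu^N=\mu^{N^2}/\theta$, and the $D_r$ are the Fredholm determinants (4.7), which are built from the initial values.*

The proof is given in §4.

**Remark 2.5.** By Lemma 2.2, almost every periodic solution satisfies

$$u_{l,m}=\epsilon^m\xi_{l+m}\left(1+O\big(|q|^{(am-bl)/N}\big)\right)\qquad(am-bl\to+\infty).$$

Thus Equation (2.10) is a connection formula between the initial values and the asymptotic behaviour.

**Remark 2.6.** Taking $b=1$, we obtain an explicit expression for almost all of the periodic solutions of [15, Theorem 2.3] when $|\epsilon|\neq1$.

### 2.4. Optimality of the order

Let $K$ be the field of rational functions of the initial values (1.3). It contains $\gamma$ and all $u_{l,m}$, and the lattice shifts act on it as automorphisms.

**Theorem 2.7.** *Suppose that $N\ge3$ and that $\epsilon$ is not a root of unity. Let $S$ be the shift by a vector of nonzero height. If $f\in K$ is not algebraic over $\mathbb C(\gamma)$, then $f,Sf,\dots,S^{2g-1}f$ are algebraically independent over $\mathbb C(\gamma)$.*

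In other words, no rational change of variables produces a nontrivial equation of order less than $2g$. The proof is given in §5.

## 3. Proof of Lemma 2.2

### 3.1. Convergence

For a list of variables $X$, put $\tau_n(X)=\sum_\lambda s_\lambda(X)Y_\lambda(n)$, where $s_\lambda$ is the Schur function. The principal specialization formula [14, §I.3] gives

$$s_\lambda(s,qs,q^2s,\dots)=\prod_{(j,k)\in\lambda}\frac{sq^{j-1}}{1-q^{\operatorname{hk}(j,k)}}.$$

Hence $T_n(s)=\tau_n(s,qs,\dots)$.

Let $X=(s,qs,\dots,q^{M-1}s)$ with $M\le\infty$. Since $s_\lambda$ has nonnegative coefficients, $|s_\lambda(X)|\le\prod_{\lambda}|s||q|^{j-1}/(1-|q|)$. Using the condition (2.4) and dropping the monotonicity of $\pi$, we obtain

$$|s_\lambda(X)Y_\lambda(n)|\le\prod_{(j,k)\in\lambda}C'\,(|q|/\varrho)^{j-1}\varrho^{2k-2},\qquad C'=\frac{C|s|\varrho^{-n}}{(1-\varrho)(1-|q|)}.$$

The sum of these bounds over $\lambda$ is at most

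$$\prod_{j,k\ge1}\left(1+C'(|q|/\varrho)^{j-1}\varrho^{2k-2}\right)<\infty.$$

This proves the first two assertions. By dominated convergence, it also shows that $\tau_n(s,\dots,q^{M-1}s)\to T_n(s)$ as $M\to\infty$.

### 3.2. The bilinear equation

For a one-row partition, $Y_{(r)}(n)$ is the sum of $y_{i_1}\cdots y_{i_r}$ over $i_1\le n$ and $i_{k+1}\le i_k-2$. We set $Y_{(r)}=0$ for $r<0$. The entire function $P_n(x)=\sum_rY_{(r)}(n)x^r$ therefore satisfies

$$P_n=P_{n-1}+xy_nP_{n-2}.\tag{3.1}$$

Consider lattice paths with east and north steps, in which the east step starting at $(i,j)$ has weight $y_{n-2i-j}$. The paths from $(1-k,k-1)$ to $(\lambda_j-j+1,\infty)$ have total weight $Y_{(\lambda_j-j+k)}(n+k-1)$. Nonintersecting families correspond to $\pi\in\operatorname{RPP}(\lambda)$: the $k$-th east step of the $j$-th path starts at $(k-j,\,j-1+\pi(j,k))$. The Lindström–Gessel–Viennot lemma [7] thus gives

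$$Y_\lambda(n)=\det\big(Y_{(\lambda_j-j+k)}(n+k-1)\big)_{j,k=1}^M$$

whenever $\lambda$ has at most $M$ rows. By the Cauchy–Binet formula, for distinct nonzero $x_j$,

$$\tau_n(x_1,\dots,x_M)=\frac{C_n^M}{\det(x_j^{-k})},\qquad C_n^M=\det\big(x_j^{-k}P_{n+k}(x_j)\big),$$

where $1\le j\le M$ and $0\le k<M$.

Put $f_k=x^{-k}P_{n-1+k}$, $g_k=x^{-k}P_{n+k}$ and $\mathbf g=(g_1,\dots,g_{M-1})$. Equation (3.1) says that $g_k=f_k+y_{n+k}f_{k-1}$. Let a bracket of $r$ functions denote the determinant of their values at $x_1,\dots,x_r$. Column operations give

$$\begin{aligned}
&[f_0,\mathbf g]=C_{n-1}^M,&&[g_0,\mathbf g,g_M]=C_n^{M+1},\\
&[g_0,\mathbf g]=C_n^M,&&[f_0,\mathbf g,g_M]=C_{n-1}^{M+1},\\
&[\mathbf g,g_M]=\frac{C_{n+1}^M}{x_1\cdots x_M},&&[g_0,f_0,\mathbf g]=y_n\,x_1\cdots x_{M+1}\,C_{n-2}^{M+1}.
\end{aligned}$$

The Plücker relation

$$[f_0,\mathbf g][g_0,\mathbf g,g_M]-[g_0,\mathbf g][f_0,\mathbf g,g_M]=[\mathbf g,g_M][g_0,f_0,\mathbf g]$$

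now becomes, with $X=(x_1,\dots,x_M)$ and $x=x_{M+1}$,

$$\tau_n(X,x)\tau_{n-1}(X)-\tau_n(X)\tau_{n-1}(X,x)=xy_n\,\tau_{n+1}(X)\tau_{n-2}(X,x).$$

Taking $X=(qs,\dots,q^Ms)$ and $x=s$, and letting $M\to\infty$, we obtain Equation (2.6). ∎

## 4. Proof of Theorem 2.4

We first prove (i). For (ii), we express $h_{l,0}$ through Hurwitz determinants of a solution of the Lax pair. After a rescaling, these are perturbed block Toeplitz determinants, and their asymptotics force $u_{l,m}$ to decay.

### 4.1. Proof of (i)

Equation (2.8) gives $\epsilon^m\xi_{l+m}\asymp|\epsilon|^{\operatorname{ht}(l,m)/N}$. By Lemma 2.2, the solution (2.7) therefore tends to $0$ and has the stated limits.

Conversely, let $u$ be a periodic solution tending to $0$. Write Equation (1.1) as

$$\epsilon u_{l,m}=u_{l-1,m+1}(1+f_{l,m}),\qquad f_{l,m}=u_{l,m}(\epsilon u_{l,m+1}-u_{l-1,m}).\tag{4.1}$$

The points $(l-1,m+1)$, $(l,m+1)$ and $(l-1,m)$ are higher than $(l,m)$ by $N$, $a$ and $b$, respectively.

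Let $\mathfrak m_k$ be the supremum of $|u_{l,m}|$ over the heights $\ge k$. For large $k$, Equation (4.1) gives $\mathfrak m_{k+N}\le|\epsilon|\mathfrak m_k/(1-2\mathfrak m_k^2)$, so $\mathfrak m_k$ decays geometrically. Hence the limits $\xi_n$ exist and are nonzero, and

$$u_{l,m}=\epsilon^m\xi_{l+m}\prod_{j\ge0}(1+f_{l-j,m+j}).\tag{4.2}$$

The periodicity of $u$ implies Equation (2.8).

Let $\tilde u$ be the solution (2.7) with these $\xi_n$. It is defined at all large heights and satisfies Equation (4.2) there. Enlarge $\mathfrak m_k$ so that it bounds both solutions, and let $\mathfrak e_k$ be the supremum of $|u-\tilde u|$ over the heights $\ge k$. Subtracting the two instances of Equation (4.2) gives

$$\mathfrak e_k\le\text{const}\cdot\mathfrak m_k\Big(\sum_{j\ge0}\mathfrak m_{k+jN}\Big)\mathfrak e_k.$$

Thus $u=\tilde u$ at all large heights.

We finish by descending induction on the height. Suppose that Equation (2.7) holds, with nonzero values of $T$, at all points higher than $(l,m)$. Equation (1.1) determines $1/u_{l,m}$ from three such points. The only new value of $T$ is $T_{l+m}(q^m)$, and it occurs in the numerator of the formula for $1/u_{l,m}$. The meromorphic identity of Theorem 2.3 therefore applies, and this formula gives $1/u_{l,m}$. Since $1/u_{l,m}\neq0$, the new value is nonzero. ∎

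### 4.2. The Lax pair and Hurwitz determinants

On $\mathbb C[[w]]$, let $\Pi_+$ and $\Pi_-$ be the projections onto the even and odd parts, and let $(\sigma\phi)(w)=\phi(\kappa w)$. Define

$$L_{l,m}=w+h_{l,m}\Pi_+,\qquad M_{l,m}=w+Z_{l,m}\Pi_++U_{l,m}\Pi_-,$$

$$A_{l,m}=\sigma\,M_{l+a,m+b-1}\cdots M_{l+a,m}\,L_{l+a-1,m}\cdots L_{l,m}.$$

Since $\Pi_\pm w=w\Pi_\mp$, Equation (1.4) gives $L_{l,m+1}M_{l,m}=M_{l+1,m}L_{l,m}$. The periodicity gives $\sigma L_{l+a,m+b}=\kappa L_{l,m}\sigma$, and likewise for $M$. Therefore

$$A_{l+1,m}L_{l,m}=\kappa L_{l,m}A_{l,m},\qquad A_{l,m+1}M_{l,m}=\kappa M_{l,m}A_{l,m}.$$

Assume $\theta\ne0$, so that no $h_{l,m}$ vanishes. In the basis $w^k$, the operator $A_{l,0}$ is triangular. Its diagonal entries are $\kappa^k\theta_{l,0}$ for even $k$ and $0$ for odd $k$. It thus has a unique eigenfunction $\phi^{(l)}=1+O(w)$ with eigenvalue $\theta_{l,0}$. By uniqueness and Equation (2.3),

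$$(w+h_l\Pi_+)\phi^{(l)}=h_l\,\phi^{(l+1)},\qquad h_l:=h_{l,0}.\tag{4.3}$$

For $\phi=\sum c_kw^k$, put $H_n(\phi)=\det(c_{2j-i})_{i,j=1}^n$, where $c_k=0$ for $k<0$. The following lemma is Routh's algorithm.

**Lemma 4.1.** *If series $\phi^{(l)}=1+O(w)$ satisfy Equation (4.3) with $h_l\ne0$, then*

$$H_n(\phi^{(0)})=\prod_{j=1}^nh_{-j}^{-(n+1-j)}.$$

*Proof.* Let $c_k$ and $c_k'$ be the coefficients of $\phi^{(l+1)}$ and $\phi^{(l)}$, respectively. Equation (4.3) gives

$$c'_{2j}=h_lc_{2j+1},\qquad c'_{2j-1}=h_l(c_{2j}-h_lc_{2j+1}).$$

In $H_n(\phi^{(l+1)})$, subtract from each even row $h_l$ times the preceding row. The $(i,j)$ entry becomes $c'_{2j-i-1}/h_l$. Expansion along the first column gives $H_n(\phi^{(l+1)})=h_l^{-n}H_{n-1}(\phi^{(l)})$, and the lemma follows by induction. ∎

### 4.3. Asymptotics of the determinants

We embed $A_{0,0}$ in the family

$$A=\sigma B_{N-1}\cdots B_0,\qquad B_i=w+\alpha_i\Pi_++\beta_i\Pi_-,$$

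where $\beta_i=0$ for $i<a$ and $\beta_{a+j}=tq^j/\alpha_{a+j}$. Fix $\mu$ with $\mu^{2N}=\kappa$. The parameter space is

$$\mathcal P=\{(\alpha,t,\nu)\in(\mathbb C^*)^N\times\mathbb C\times\mathbb C^*:\ \nu^N\theta=\mu^{N^2}\},\qquad\theta=\alpha_0\cdots\alpha_{N-1}.$$

The operator $A_{0,0}$ corresponds to $t=1$, $\alpha_i=h_{i,0}$ for $i<a$, and $\alpha_{a+j}=Z_{a,j}$. These formulas map the initial values with $\theta\ne0$ biholomorphically onto an open set of $\alpha$'s.

Let $\phi=\sum c_kw^k$ be the solution of $A\phi=\theta\phi$ with $c_0=1$. Then

$$\theta c_k=\kappa^k\Big(c_{k-N}+\sum_{j=0}^{N-1}p_{j,k}\,c_{k-j}\Big),$$

where the $p_{j,k}$ are polynomials in the $\alpha_i$ and $\beta_i$ that depend on $k$ only through its parity. Setting $c_k=\mu^{k^2}\nu^kd_k$, we obtain

$$d_k=d_{k-N}+\theta^{-1}\sum_{j=0}^{N-1}\mu^{2(N-j)k+j^2}\nu^{-j}p_{j,k}\,d_{k-j}.$$

For $k\geq1$, the coefficient of $d_k$ on the right is $\kappa^k$ or $0$. Hence $|d_k-d_{k-N}|\le C|\mu|^{2k}\max_{j<k}|d_j|$. It follows that $d_k$ is bounded, and that there is an $N$-periodic sequence $\bar d_k$ with

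$$|d_k-\bar d_k|\le C|\mu|^{2k}\qquad(k\in\mathbb Z).\tag{4.4}$$

The constants are locally uniform on $\mathcal P$, so the $\bar d_k$ are holomorphic on $\mathcal P$.

The identity $(2j-i)^2=2(j-i)^2+2j^2-i^2$ gives

$$H_n(\phi)=\Delta_n\prod_{i=1}^n\mu^{i^2}\nu^i,\qquad\Delta_n=\det\big(\mu^{2(j-i)^2}d_{2j-i}\big)_{i,j=1}^n.\tag{4.5}$$

We compare $\Delta_n$ with the doubly infinite matrix

$$\mathsf B=\big(\mu^{2(j-i)^2}\bar d_{2j-i}\big)_{i,j\in\mathbb Z}.$$

This matrix acts on the $N$-dimensional space $V_\omega$ of sequences with $f_{j+N}=\omega f_j$. Its determinant $\delta(\omega)$ on $V_\omega$ is holomorphic in $\omega\in\mathbb C^*$.

**Lemma 4.2.** *There is a holomorphic function $G$ on $\mathcal P$ such that*

$$\delta(\omega)=G\prod_{k\ge1}\big(1-(-1)^N\kappa^{2k-1}\omega\big)\big(1-(-1)^N\kappa^{2k-1}\omega^{-1}\big).\tag{4.6}$$

*Proof.* Let $(\mathsf Sf)_j=f_{j+1}$ and $(\Lambda f)_j=\mu^{4j}f_j$. The relation $\mathsf B_{i+2,j+1}=\mu^{2+4i-4j}\mathsf B_{i,j}$ says that

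$$\mathsf S^2\mathsf B\mathsf S^{-1}=\mu^2\Lambda\mathsf B\Lambda^{-1}.$$

The determinant of $\mathsf S$ on $V_\omega$ is $(-1)^{N-1}\omega$, and $\Lambda^{-1}$ maps $V_\omega$ onto $V_{\omega/\kappa^2}$. Thus

$$(-1)^{N-1}\omega\,\delta(\omega)=\kappa\,\delta(\omega/\kappa^2).$$

Comparing Laurent coefficients shows that $\delta(\omega)$ is a multiple of $\sum_k\kappa^{k^2}((-1)^{N-1}\omega)^k$. Jacobi's triple product identity completes the proof. ∎

We use two standard facts. Let $\mathsf b(\omega)$ be a matrix function holomorphic near the unit circle. Suppose that on the circle $\det\mathsf b$ has no zeros, winding number $0$ and geometric mean $G$. Let $\mathsf T(\mathsf b)$ be its block Toeplitz operator, and let $\mathsf T_k(\mathsf b)$ be the section with $k\times k$ blocks.

- **Szegő–Widom theorem** [22]. The operator $\mathsf T(\mathsf b)\mathsf T(\mathsf b^{-1})-I$ is of trace class, and
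$$\det\mathsf T_k(\mathsf b)/G^k\to E:=\det\big(\mathsf T(\mathsf b)\mathsf T(\mathsf b^{-1})\big).$$
- **Finite section method** [3, Chapter 6]. If $\mathsf T(\mathsf b)$ and $\mathsf T(\mathsf b^{-1})$ are invertible, then $\mathsf T_k(\mathsf b)^{-1}\to\mathsf T(\mathsf b)^{-1}$ strongly.

Both operators are Fredholm of index $0$, so the hypothesis of the second fact is equivalent to $E\ne0$.

For $0\le r<N$, the restriction of $\mathsf B$ to $i,j>-r$ is a block Toeplitz operator $\mathsf T(\mathsf b_r)$. Its symbol is the matrix of $\mathsf B$ on $V_\omega$ in the coordinates $f_{1-r},\dots,f_{N-r}$, so $\det\mathsf b_r=\delta$. If $G\ne0$, Equation (4.6) shows that $\mathsf b_r$ satisfies the hypotheses above, with geometric mean $G$.

Let $\mathsf H_r$ be the matrix on $i,j>-r$ whose entries are $\mu^{2(j-i)^2}d_{2j-i}$ for $i,j\ge1$ and those of the identity matrix otherwise. Its leading minor of order $Nk$ is $\Delta_{Nk-r}$. By the estimate (4.4), the entries of $\mathsf H_r-\mathsf T(\mathsf b_r)$ are absolutely summable, so this difference is of trace class. Hence

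$$E_r=\det\big(\mathsf T(\mathsf b_r)\mathsf T(\mathsf b_r^{-1})\big),\qquad D_r=\det\big(\mathsf H_r\mathsf T(\mathsf b_r^{-1})\big)\tag{4.7}$$

are holomorphic on $\{G\ne0\}$. We extend $D_r$ to all $r\in\mathbb Z$ by $D_{r+N}=D_r/G$.

Suppose that all $E_r$ are nonzero. Multiplication by a trace class operator turns strong convergence into convergence in trace norm. The second fact therefore gives

$$\Delta_{Nk-r}/\det\mathsf T_k(\mathsf b_r)\to\det\big(\mathsf T(\mathsf b_r)^{-1}\mathsf H_r\big)=D_r/E_r.$$

Combining this with the first fact, we obtain

$$\lim_{k\to\infty}\Delta_{Nk-r}/G^k=D_r.\tag{4.8}$$

**Lemma 4.3.** *On the slice $t=1$ of $\mathcal P$, the inequalities $G\ne0$ and $E_rD_r\ne0$ $(0\le r<N)$ hold outside a closed set of measure zero.*

*Proof.* The slice is connected, and so is the complement of a proper analytic subset in it. It thus suffices to find one point of the slice where the inequalities hold. The scaling $(\alpha,t,\nu)\to(\lambda\alpha,\lambda^2t,\nu/\lambda)$ preserves every $d_k$. By continuity, it is therefore enough to find such a point with $t=0$.

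Take $t=0$, $\alpha_i=\mu^{2i}$ and $\nu=\mu$. With $(\sigma_1\phi)(w)=\phi(\mu^2w)$, we have $A=\theta(\sigma_1B_0)^N$. Hence $\phi$ is the solution of $\sigma_1B_0\phi=\phi$, which gives

$$d_k=\prod_{1\le j\le k/2}(1-\mu^{4j})^{-1}.$$

Thus $\bar d_k$ is constant, and $\mathsf B$ is the scalar Toeplitz matrix with symbol

$$\prod_{j\ge1}(1+\mu^{4j-2}\omega)(1+\mu^{4j-2}\omega^{-1}).$$

The Toeplitz operators of this symbol and of its reciprocal are invertible, and its geometric mean is $1$. Hence $G=1$ and $E_r\ne0$.

The series $\phi^{(l)}(w)=\phi(\mu^{-2l}w)$ satisfy Equation (4.3) with $h_l=\mu^{2l}$. Lemma 4.1 gives $H_n(\phi)=\prod_{i=1}^n\mu^{i^2+i}$, so $\Delta_n=1$. By Equation (4.8), $D_r=1$. ∎

### 4.4. Proof of (ii)

Let $\Sigma$ consist of the initial values for which $\theta=0$, or for which an inequality of Lemma 4.3 fails for some choice of $\nu$. This set is closed and has measure zero.

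Consider a periodic solution with initial values outside $\Sigma$. Lemma 4.1 and Equation (4.5) give

$$\frac1{h_{-n,0}}=\nu\,\mu^{2n-1}\,\frac{\Delta_n\Delta_{n-2}}{\Delta_{n-1}^2}.\tag{4.9}$$

By Equation (4.8), it follows that $h_{l,0}\asymp|\mu|^{2l}$ as $l\to-\infty$.

Suppose that $h_{l,m}\asymp|\mu|^{2l}$ as $l\to-\infty$ for some $m\ge0$. We have $Z_{l,m}=h_{l,m}+q^m/Z_{l+1,m}$. For sufficiently negative $l$, the inequality $|Z_{l+1,m}|\ge1$ therefore implies $|Z_{l,m}|\ge1$. Hence one of the following holds for all sufficiently negative $l$:

- (I) $|Z_{l,m}|\ge1$, and then $Z_{l,m}=h_{l,m}+O(1)$ and $U_{l,m}=O(1)$.
- (II) $|Z_{l,m}|<1$, and then $U_{l+1,m}=-h_{l,m}+O(1)$.

Equation (1.4) gives $h_{l,m+1}=h_{l+1,m}+O(1)$ in case (I), and $h_{l,m+1}=h_{l-1,m}+O(1)$ in case (II). By induction, $h_{l,m}\asymp|\mu|^{2l}$ for every $m\ge0$.

On the other hand, Equation (2.3) reads

$$\prod_{i=0}^{a-1}h_{l+i,0}\prod_{j=0}^{b-1}Z_{l+a,j}=\mu^{2Nl}\theta.$$

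Each of the $N$ factors on the left is $O(|\mu|^{2l})$, so none of them can remain bounded. Thus case (I) holds for $0\le m<b$, and $u_{l,m}\to0$ as $l\to-\infty$ for these $m$. By periodicity, $u_{l,m}\to0$ as $\operatorname{ht}(l,m)\to+\infty$, and (i) applies.

Finally, Equation (2.9) and Lemma 2.2 give $\xi_lh_{l,0}\to1$ as $l\to-\infty$. Put $n=Nk-r$ in Equation (4.9), and use $\xi_{r-Nk}=\kappa^k\xi_r$. Letting $k\to\infty$ yields Equation (2.10). ∎

## 5. Proof of Theorem 2.7

An equation of low order would give a differential form that is invariant up to a factor. We show that the leading part of such a form is essentially constant, and then exclude it by linear algebra.

### 5.1. Coordinates on $K$

By Equation (1.4), we can choose $v_{l,m}\in K$ with

$$v_{l+1,m+1}-v_{l,m}=Z_{l,m},\qquad v_{l,m+1}-v_{l+1,m}=U_{l,m}.$$

A *staircase* is a monotone lattice path $\Gamma=(\Gamma_i)_{i\in\mathbb Z}$ with $\Gamma_i$ on the line $l+m=i$ and $\Gamma_{i+N}=\Gamma_i+(a,b)$. Put $z_i=v(\Gamma_{i+1})-v(\Gamma_{i-1})$, so that $z_{i+N}=\kappa z_i$.

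A *flip at $i$* moves a corner $\Gamma_i=(l+1,m)$ to $(l,m+1)$, together with its translates. Here $z_i=Z_{l,m}$, and the only changes modulo $N$ are

$$z'_{i\pm1}=z_{i\pm1}\mp q^m/z_i.\tag{5.1}$$

Any two staircases are connected by flips and their inverses, and each $Z_{l,m}$ equals $z_{l+m+1}$ for some staircase. Hence $K=\mathbb C(z_1,\dots,z_N)$ for every $\Gamma$.

The *leading part* of a rational differential form is the leading coefficient of its pullback under $z\to\lambda z$ as $\lambda\to\infty$. By Equation (5.1), it has the same expression for every staircase. In particular, $Z_{l,m}$ and $h_{l,m}$ have leading part $z_{l+m+1}$, and $\theta$ has leading part $z_1\cdots z_N$.

For a constant $\alpha$, consider the substitution

$$z_{i-1}=p-t^{-1},\qquad z_i=\alpha t+t^2x,\qquad z_{i+1}=t^{-1},\tag{5.2}$$

with the other $N-3$ variables unchanged. We write $o_i(\eta)$ for the order of the pole of a form $\eta$ along $t=0$ when $\alpha=0$. For a monomial, $o_i(z^n)=r_i(n)$, where $r_i(n)=n_{i-1}+n_{i+1}-2n_i$.

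### 5.2. A lemma on logarithmic forms

Let $V\cong\mathbb C^N$ be spanned by $e_j=d\log z_j$ $(j\in\mathbb Z/N\mathbb Z)$. Put $\chi_i=e_{i+1}-e_{i-1}$, and define

$$R_i(\rho)\,n=n+\rho\,r_i(n)\chi_i\quad(n\in V),\qquad R_i=R_i(-1).$$

These maps also act on $\bigwedge^kV$.

**Lemma 5.1.** *Let $\eta\in\mathbb C[z]\otimes\bigwedge^kV$ be homogeneous and divisible by no $z_i$. Then $o_i(\eta)\ge0$ for all $i$. If $o_i(\eta)=0$ for all $i$, then $\eta$ has constant coefficients and is fixed by every $R_i$.*

*Proof.* Put $\rho=z_{i+1}/p$, where $p=z_{i-1}+z_{i+1}$. The forms $R_i(\rho)e_j$ have the same span over $\mathbb C$ as the remaining $N-3$ forms $e_j$ together with

$$d\log p,\qquad\chi_i=-d\log(1-pt),\qquad e_{i-1}+e_i+e_{i+1}=d\log\big(x(1-pt)\big).$$

They therefore form a frame at a generic point of $t=0$.

In this frame, the coefficients of $\eta$ are given by $R_i(-\rho)\eta$. They are polynomials in $z_i$, $z_{i+1}$, $p^{\pm1}$ and the remaining variables. The order $o_i(\eta)$ is the maximum of $\deg_{z_{i+1}}-2\deg_{z_i}$ over their monomials. Since $z_i$ does not divide $\eta$, we get $o_i(\eta)\ge0$.

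If $o_i(\eta)=0$, then $R_i(-\rho)\eta|_{z_i=0}$ is nonzero and depends on $z_{i\pm1}$ only through $p$. Let $\eta_i(\zeta_1,\dots,\zeta_{N-2})$ be the value of $\eta$ at $z_{i-1}=z_i=0$ and $z_{i+j}=\zeta_j$. Comparing $\rho=0$ with $\rho=1$, we find that $\eta_i\ne0$ and

$$\eta_{i+1}(\zeta_1,\dots,\zeta_{N-2})=R_i\,\eta_i(\kappa^{-1}\zeta_{N-2},\zeta_1,\dots,\zeta_{N-3}).\tag{5.3}$$

Let $d$ be the degree of the coefficients of $\eta$. Then $\eta_{i+N}=\kappa^{-d}\eta_i$. Applying Equation (5.3) $N(N-2)$ times gives

$$(R_N\cdots R_1)^{N-2}\eta_1=\kappa^{2d}\eta_1.$$

The map $R_i$ sends $\{e_j:j\ne i-1,i\}$ bijectively onto $\{e_j:j\ne i,i+1\}$. On the quotients by the spans of these sets, with bases $(e_{i-1},e_i)$ and $(e_i,e_{i+1})$, it induces the unipotent matrix $\left(\begin{smallmatrix}0&1\\-1&2\end{smallmatrix}\right)$. All eigenvalues of $R_N\cdots R_1$ are therefore roots of unity. Since $\kappa$ is not a root of unity, $d=0$. Equation (5.3) then gives $R_i\eta=\eta$. ∎

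### 5.3. Completion of the proof

Let $j$ be minimal such that $f,\dots,S^jf$ are algebraically dependent over $\mathbb C(\gamma)$, and suppose that $j\le2g-1$. The nonzero form

$$\omega=d\gamma\wedge df\wedge\dots\wedge d(S^{j-1}f)$$

has degree $k=j+1$ with $2\le k\le2g$, and $S\omega\in K\omega$. By periodicity, one of $S^{\pm N}$ is the shift by $(-r,r)$ for some $r>0$.

For each staircase $\Gamma$, let $\omega^\Gamma\in K\omega$ have coprime polynomial coefficients with respect to the $dz_i$. Write its leading part as $z^{n(\Gamma)}\eta$, with $\eta$ as in Lemma 5.1.

A flip $\Gamma\to\Gamma'$ at $i$ is an isomorphism away from $z_i=0$. Hence $\omega^{\Gamma'}$ is a constant multiple of $z_i^\ell\omega^\Gamma$ for some $\ell\in\mathbb Z$. Thus $\eta$ is unchanged up to a constant, and the flip replaces $n_i$ by $n_i'=n_i+\ell$.

Take $\alpha=q^m$ in the substitution (5.2). Then

$$z'_i=t(\alpha+tx),\qquad z'_{i+1}=\frac{x}{\alpha+tx},\qquad z'_{i-1}=p-z'_{i+1}.$$

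These are local coordinates at $t=0$, so $\omega^\Gamma$ has a pole of order $\ell$ there. By rescaling, the same holds for the pullback of $\omega^\Gamma$ under $z\to\lambda z$, with $\alpha=q^m\lambda^{-2}$. After division by the leading power of $\lambda$, the resulting form is polynomial in $1/\lambda$, so its pole order cannot increase at $\lambda=\infty$. Therefore $o_i(z^n\eta)\le\ell$, that is,

$$n_i+n_i'\ge n_{i-1}+n_{i+1}+o_i(\eta).\tag{5.4}$$

Let $\Gamma$ have $a$ horizontal steps followed by $b$ vertical steps, starting at the origin. Flipping at $a,a-1,\dots,1$ and then at $a+1,\dots,N$ translates $\Gamma$ by $(-1,1)$. Repeat this round $r$ times, and let $n^{(1)},\dots,n^{(r)}$ be the successive exponent vectors.

The shift by $(-r,r)$ preserves $K\omega$, and it sends the coordinates of $\Gamma$ to $\epsilon^{-r}$ times those of $\Gamma+(-r,r)$. Hence $n^{(r)}=n(\Gamma)$. Sum the inequality (5.4) over all $rN$ flips. Each entry of $n^{(1)},\dots,n^{(r)}$ occurs twice on each side, so $\sum_io_i(\eta)\le0$. By Lemma 5.1, $\eta$ is constant and fixed by every $R_i$.

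The Plücker relations and the identity $d\theta\wedge\omega=0$ pass to leading parts. Hence $\eta$ represents a $k$-dimensional subspace $W\subset V$ that contains $e=e_1+\dots+e_N$ and is stable under every $R_i$.

The common kernel of the $r_i$ is $\mathbb Ce$. Since $k\ge2$, some $r_i$ is nonzero on $W$, and then $\chi_i\in W$. As $r_{i+1}(\chi_i)\ne0$, all $\chi_i$ lie in $W$. Their span has dimension $2g$ and does not contain $e$. Therefore $k\ge2g+1$, a contradiction. ∎

## 6. Concluding remarks

For $|\epsilon|\ne1$ and every period with $ab\neq0$, we have obtained an explicit formula for almost every periodic solution of Equation (1.1), and we have related its $N$ parameters to the $N$ initial values. Without the condition (2.8), the same formula gives solutions that contain an arbitrary function, subject only to the bound (2.4).

Several problems are left open. We have not described the solutions with initial values in $\Sigma$ that fail to decay. The series converges everywhere, but we have not derived its asymptotics as $\operatorname{ht}(l,m)\to-\infty$. The case $|\epsilon|=1$ is not covered by Theorems 2.3 and 2.4. Finally, we have not addressed the question in [15] of which surface types give non-periodic discrete Painlevé transcendent solutions.

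## Appendix A. Two second-order cases

For $(a,b)=(2,1)$, put $F_n=(x_nx_{n+1})^{-1}-1$. Equation (2.2) gives $F_nF_{n+1}=c\epsilon^n/x_{n+1}$, and hence

$$F_{n+1}F_{n-1}=c^2\epsilon^{2n-1}\,\frac{F_n+1}{F_n^2}.$$

This is the first $q$-Painlevé equation of $A_7^{(1)}$-surface type [20]. By Theorem 2.4, for $|\epsilon|<1$ and almost all $(c,F_0,F_1)$, its solution is

$$F_n=\frac{T_n(1)\,T_{n-2}(1)}{y_{n+1}\,T_{n-1}(1)^2},\qquad y_{n+3}=\epsilon^{-2}y_n.$$

In particular, $\epsilon^{-2n/3}F_n$ approaches a $3$-periodic sequence as $n\to-\infty$.

For $(a,b)=(1,2)$, put $F_n=(c\epsilon^{n-1}x_n)^{-1}$. Equation (2.2) becomes

$$F_{n+1}F_{n-1}=\frac{F_n+1}{c^2\epsilon^{2n-2}F_n},$$

which is the first $q$-Painlevé equation of $A_6^{(1)}$-surface type [20]. See [5] for the Hurwitz determinants and Routh's algorithm used to solve these equations in §4.
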